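# Cyclicity and simple spectrum of Bethe algebras on unitarizable highest weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bethe algebra with regular diagonal twist acts cyclically on every weight space of a tensor product of unitarizable highest weight modules, and has simple spectrum for all real parameters. This holds for every Hermitian type, including $E_6$ and $E_7$, and for non-integral weights. It proves the Cheong–Lam conjecture for regular twists. A counterexample shows that regularity cannot be dropped.

## 1. Results

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$ and simple roots $\alpha_i$. For $\mu\in\mathfrak h^*$ and distinct $z_1,\dots,z_\ell\in\mathbb C$, consider the homomorphism
$$\Psi:\ X[-r]\longmapsto \sum_a \frac{X^{(a)}}{(z_a-t)^r}-\delta_{r1}\mu(X).$$
The *Bethe algebra* $\mathcal A(\mu,z)\subset U(\mathfrak g)^{\otimes \ell}$ is generated by the coefficients at $t=\infty$ of $\Psi(S)$, for $S$ in the Feigin–Frenkel center. Our $\mu$ is $-\mu$ in [CL].

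We call the irreducible highest weight module $L(\lambda)$ *unitarizable* if it is unitarizable for a Hermitian real form (with one noncompact simple root) or for the compact form.

### Previous results

* For finite-dimensional modules and regular $\mu$, Feigin, Frenkel and Rybnikov [FFR] proved cyclicity and generic simple spectrum. Cyclicity for singular $\mu$ is treated in [HKRW].
* For unitarizable modules over $\mathfrak{gl}_d$, $\mathfrak{sp}_{2d}$ and $\mathfrak{so}_{2d}$, Cheong and Lam proved diagonalizability for real parameters [CL, Theorem 1.1]. They conjectured cyclicity and generic simple spectrum on weight spaces [CL, Conjecture 1.3]. They proved this for the depth-one modules of the general linear Lie (super)algebra [CL, Theorem 1.5].
* In September 2026, Cao, Cheong and Lam [CCL] treated the untwisted analogue ($\mu=0$, on singular vectors), again for the general linear Lie (super)algebra.

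### New results

**Theorem A.** *Let $L_1,\dots,L_\ell$ be unitarizable highest weight modules, possibly for different real forms. Let $\mu\in\mathfrak h^*$ be regular and let the $z_a\in\mathbb C$ be distinct. Let $V$ be a weight space of $\bigotimes_a L_a$, and let $\mathcal A_V$ be the image of $\mathcal A(\mu,z)$ in $\operatorname{End}V$.*

1. *$V$ is a cyclic $\mathcal A_V$-module. Hence $\mathcal A_V$ is maximal commutative, of dimension $\dim V$.*
2. *$\mathcal A_V$ is a product of local complete intersections. Hence it is Frobenius, and all its eigenspaces are one-dimensional.*
3. *If the real forms coincide, $\mathcal A_V$ is diagonalizable with simple spectrum for all real regular $\mu$ and all real distinct $z_a$. The same therefore holds for generic complex parameters.*

The theorem extends at once to reductive algebras, since the center acts by scalars and the Bethe algebra of a direct sum is the tensor product of those of the summands.

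Conjecture 1.3 of [CL] asks for cyclicity whenever the coordinates $w_i$ of $\mu$ are distinct. For $\mathfrak{gl}_d$ this means that $\mu$ is regular, so Theorem A proves the conjecture as stated. For $\mathfrak{sp}_{2d}$ and $\mathfrak{so}_{2d}$, Theorem A proves the simple spectrum assertion in full, and cyclicity for regular $\mu$. The literal cyclicity assertion is false.

**Proposition B.** *For $\mathfrak{sp}_4$, $\ell=1$ and $w=(1,0)$, the Bethe algebra acts by scalars on a two-dimensional weight space of the unitarizable module $L(-1,-2)$.*

We also remove the depth-one hypothesis in the super case. This is a short deduction from known results.

**Proposition C.** *Let $L_a$ be unitarizable $\mathfrak{gl}_{p+m|q+n}$-modules corresponding to generalized partitions of arbitrary depths. For distinct evaluation points and distinct twist parameters, every weight space of $\bigotimes_a L_a$ is cyclic over the Bethe algebra of [CL]. The spectrum is simple for real parameters.*

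We make no claim about other unitarizable supermodules.

### Method

We add auxiliary points until the total spectrum becomes smooth, and then apply the Auslander–Buchsbaum formula. This idea is borrowed from Diamond's version of the Taylor–Wiles method [D]. Our local model is suggested by the relation between Miura opers and Springer fibers [FG] and by the local models of [BHS]. Lemma 6.1 is a geometric analogue of Enright–Shelton reduction [ES].

## 2. Opers and $Q$-operators

For $\kappa\in\mathfrak h^*$ write $\kappa=\sum\kappa^i\alpha_i$. In a tensor product with highest weights $\lambda_a$, the space of *depth* $\beta$ is the weight space of weight $\sum\lambda_a-\beta$. Put $|\beta|=\sum\beta^i$. Verma modules are denoted $M(\lambda)$.

Let $\check G$ be the simply connected group of the dual Lie algebra $\check{\mathfrak g}$, whose Cartan subalgebra is $\mathfrak h^*$. We use its Borel subalgebras $\check{\mathfrak b},\check{\mathfrak b}_-$, its unipotent groups $\check N,\check N_-$, and $p=\sum\check e_i$. Let $E_i$ be its fundamental modules, with highest vectors $u_i$. Thus $\kappa u_i=\kappa^iu_i$.

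Fix a basis $p_j$ of Kostant's transversal in $\check{\mathfrak b}_-$, of principal degrees $-d_j$, with $d_1=1$. By the Drinfeld–Sokolov lemma, an operator $\partial_t+p+\chi$ with $\chi$ valued in $\mathfrak h^*$ is conjugate, by a unique $\check N_-$-valued gauge transformation, to an operator
$$\partial_t+p+\sum_j m_j(\chi)p_j .$$
Here $m_j$ is a differential polynomial of weight $d_j+1$, where $\chi$ and $\partial_t$ have weight one. The derivative-free parts of the $m_j$ are basic Weyl group invariants. Up to a scalar, $m_1=\frac12(\chi,\chi)-(\rho,\chi')$.

We use the following known facts.

**(F1)** [Fr, FFT] The algebra $\mathcal A(\mu,z)$ is generated by the coefficients of series $v_j(t)=\Psi(S_j)$. Each $v_j$ commutes with $\mathfrak h$ and is a homogeneous polynomial of degree $d_j+1$ in $\mu$ and the $(t-z_a)^{-1}$. The double poles of $v_1$ are given by the Casimir elements. On the product of highest vectors, $v_j$ acts by $m_j\big(\mu+\sum_a\lambda_a/(t-z_a)\big)$.

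**(F2)** [FFT] For $\ell=1$ and regular $\mu$, the algebra $\mathcal A_\mu=\mathcal A(\mu,0)$ contains $\mathfrak h$, the center of $U(\mathfrak g)$, and the elements
$$C_\xi=\sum_{\alpha>0}\frac{(\alpha,\xi)}{(\alpha,\mu)}f_\alpha e_\alpha\qquad(\xi\in\mathfrak h^*),$$
where $(e_\alpha,f_\alpha)=1$.

**(F3)** [FFR] For finite-dimensional irreducible modules, the spectrum is simple for generic $(\mu,z)$. For each joint eigenvalue, the connection $\partial_t+p+\sum v_jp_j$ has trivial monodromy in the adjoint group. After conjugation by $(t-z_a)^{-\rho}$, it has a simple pole at $z_a$ with residue conjugate to $\lambda_a+\rho$.

**(F4)** [FFR, Lemma 2], [Lu] For real $\mu$ and $z$, the algebra $\mathcal A(\mu,z)$ is stable under the anti-involution of the compact form.

**(F5)** (Halphen's theorem for systems [GUW].) Suppose a linear first-order system has rational coefficients bounded at infinity and a meromorphic fundamental matrix. Then it has a fundamental matrix $R(t)e^{Dt}$, with $R$ rational and $D$ constant and diagonal.

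**Lemma 2.1.** *Regard $\mu$ (regular), the $z_a$ (distinct) and the $\lambda_a$ as variables. On the depth $\beta$ part of $\bigotimes M(\lambda_a)$ there are unique monic polynomials $Q_i(t)$ of degree $\beta^i$, with coefficients in the Bethe algebra over the ring of parameters, such that*
$$v_j=m_j(\chi),\qquad \chi=\mu+\sum_a\frac{\lambda_a}{t-z_a}-\sum_i\alpha_i\frac{Q_i'}{Q_i}.\tag{1}$$

*Proof.* The Jacobian of the basic invariants is invertible at $\mu$. So the equations $v_j=m_j(\chi)$ recursively determine a unique series $\chi=\mu+\chi_1t^{-1}+\cdots$ with coefficients in the Bethe algebra.

The coefficient of $t^{-1}$ in $v_j$ lies in the diagonal copy of $\mathfrak g$ and commutes with $\mathfrak h$, so it lies in $\mathfrak h$. Evaluating it on highest vectors shows that $\chi_1$ acts on each weight space by the weight. Thus (1) defines unique series $Q_i=t^{\beta^i}(1+O(t^{-1}))$.

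We must show that no negative powers occur. It suffices to check this on a Zariski dense set of parameters. Take the $\lambda_a$ dominant integral and large compared with $\beta$, and take $(\mu,z)$ generic. The depth $\beta$ space is then that of $\bigotimes L(\lambda_a)$. By (F3) we may treat one eigenvalue at a time.

Multiply the horizontal sections in $E_i$ by $\prod_a(t-z_a)^{\lambda_a^i}$. By (F3), the resulting functions lie locally in $(t-z_a)^{\rho-\rho^i}E_i[[t-z_a]]$. They are therefore meromorphic, with entire $u_i$-coordinate, and (F5) applies to their system.

This system has the formal solution $e^{-\mu^it}Q_i\,nu_i$ at infinity, where $n\in\check N_-[[t^{-1}]]$ is the Drinfeld–Sokolov gauge. Comparison with $R(t)e^{Dt}$ shows that $R^{-1}Q_i\,nu_i$ is constant. Hence $Q_i$ is rational and has no finite poles. ∎

Formula (1) persists after specializing the parameters and passing to quotients of the Verma modules.

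## 3. A criterion for cyclicity

Fix $\lambda\in\mathfrak h^*$ and put $\Lambda=\lambda+\rho$. Let $H$ be the identity component of the centralizer of $\exp(2\pi i\Lambda)$ in $\check G$. Its Lie algebra $\mathfrak s=\bigoplus_{k\in\mathbb Z}\mathfrak s_k$ is graded by $\operatorname{ad}\Lambda$.

Let $b_0=\check{\mathfrak b}$. The variety $\mathcal F=Hb_0$ is a connected component of the fixed locus of $\exp(2\pi i\Lambda)$ on the flag variety of $\check G$. We have
$$T^*\mathcal F=\{(x,b): b\in\mathcal F,\ x\in\mathfrak s\cap[b,b]\}.$$
The group $\mathbb C^*$ acts on it by $t^{-\Lambda}$.

The element $p+\Lambda$ is $\check N$-conjugate to $\Lambda+e$, with $e\in\mathfrak s_0\cap[b_0,b_0]$. Since $p+\Lambda$ is regular, $e$ is regular nilpotent in $\mathfrak s_0$. Define the reduced variety
$$Y_\lambda=\text{closure of }\{\xi\in T^*\mathcal F:\ \lim_{t\to0}t^{-\Lambda}\xi=(e,b_0)\}.$$
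Two closed conditions hold on this attracting set, and hence on $Y_\lambda$:

* $x\in e+\mathfrak s_{<0}$;
* the $b$-stable line in $E_i$ involves only $\Lambda$-eigenvalues in $\Lambda^i-\mathbb Z_{\ge0}$.

Consider the following properties of $\lambda$.

**(R)** There is a regular $\mu$ such that the character of $\mathcal A_\mu$ on the highest vector of $M(\nu)$ occurs in $L(\lambda)$ only if $\nu=\lambda$.

**(S)** $Y_\lambda$ is smooth.

Both hold for $\lambda=0$, where $Y_0$ is the flag variety.

**Theorem 3.1.** *If every $\lambda_a$ satisfies (R) and (S), then parts 1 and 2 of Theorem A hold for $\bigotimes L(\lambda_a)$.*

Sections 4 and 5 prove this theorem. Section 6 verifies its hypotheses for unitarizable modules.

## 4. The spectrum with auxiliary points

Fix the $\lambda_a$, a depth $\beta$, and $N\ge2|\beta|^2$. Add points $y_1,\dots,y_N$ carrying Verma modules $M(\eta_k)$. We call the $z_a$ and $y_k$ *marked points*. Let $T$ be the smooth affine variety of all $(\mu,z,y,\eta)$ with $\mu$ regular and the marked points distinct.

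The depth $\beta$ part $\mathcal V$ of $\bigotimes L(\lambda_a)\otimes\bigotimes M(\eta_k)$ is a finite free $\mathbb C[T]$-module. Let $\mathcal B\subset\operatorname{End}_{\mathbb C[T]}\mathcal V$ be its Bethe algebra, and let $Z=\operatorname{Spec}\mathcal B$. Since $\mathcal B$ is finite and torsion-free over $\mathbb C[T]$, the scheme $Z$ has no embedded components, and each component dominates $T$.

Local coordinates on $T$ form a regular sequence on $\mathcal V$. The Auslander–Buchsbaum formula therefore gives:

**(AB)** $\mathcal V$ is locally free over $Z$ at every smooth point of $Z$.

Let $\mathbb A$ be the space of tuples of monic polynomials $Q_i$ of degrees $\beta^i$. Lemma 2.1 embeds $Z$ in $T\times\mathbb A$ as a closed subscheme. Define $\chi$ on $T\times\mathbb A$ by (1), including the terms $\eta_k/(t-y_k)$. Let $Z^+\subset T\times\mathbb A$ be the closed subscheme on which
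$$\Big(\prod_a(t-z_a)\prod_k(t-y_k)\Big)^{d_j+1}m_j(\chi)$$
is a polynomial for every $j$. By (F1), $Z\subset Z^+$.

We shall use an elementary interpolation fact. As $\eta$ varies, $\sum\eta_k/(t-y_k)$ has an arbitrary numerator of degree less than $N$. So its first $K$ Taylor coefficients at $r$ other points are arbitrary if $N\ge rK$.

**Lemma 4.1.** *Let $\kappa\ne0$ be a sum of simple roots, and let $\chi=-\kappa/t+\chi^+$ with $\chi^+\in\mathfrak h^*[[t]]$. If all $m_j(\chi)$ are regular at $0$, then $(\kappa,\chi^+(0))=0$. If moreover $\kappa$ is not a simple root, then $\chi^+\bmod t^{2|\kappa|}$ lies in a fixed subvariety of codimension at least two.*

*Proof.* The first condition says that $m_1(\chi)$ has zero residue.

Choose $i$ with $k=\langle\kappa,\alpha_i^\vee\rangle>0$. Then $k\le 2|\kappa|$. The connection $\partial_t+p+\chi$ on $E_i((t))$ is trivial, so its subconnections are trivial. It thus has horizontal sections $\phi u_i$ and $\psi_1u_i+\psi_2\check f_iu_i$ with $\phi,\psi_2\ne0$. Their equations give
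$$(\psi_1/\phi)'=-\psi_2/\phi=c\,t^{-k}\exp\int\langle\chi^+,\alpha_i^\vee\rangle\,dt,\qquad c\ne0.$$
The right side must have zero residue.

For $k=1$ this is impossible. For $k\ge3$ it determines the coefficient of $t^{k-2}$ in $\langle\chi^+,\alpha_i^\vee\rangle$ from the earlier ones, which is a second condition. For $k=2$ it says $(\alpha_i,\chi^+(0))=0$. This is independent of the first condition unless $\kappa=\alpha_i$. ∎

**Proposition 4.2.** *We have $\dim Z^+\le\dim T$. If every $\lambda_a$ satisfies (R), then $Z$ is integral, $\mathcal V$ has generic rank one on $Z$, and $Q_i(z_a)\ne0$ in $\mathcal B$.*

*Proof.* **Step 1: possible components.** Stratify $Z^+$ by the multiplicities of the roots of the $Q_i$. On a stratum,
$$\chi=\mu+\sum_a\frac{\nu_a}{t-z_a}+\sum_k\frac{\eta_k-\kappa_k}{t-y_k}-\sum_{s=1}^r\frac{\beta_s}{t-x_s}.$$
Here $\nu_a,\kappa_k,\beta_s$ are constant, $r\le|\beta|$, and the $x_s$ are distinct unmarked points.

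Each $x_s$ adds one parameter. By Lemma 4.1 it imposes at least one condition, and at least two unless $\beta_s$ is simple. By interpolation, the conditions at different $x_s$ are independent. So the stratum has dimension at most $\dim T$, and equality forces every $\beta_s$ to be a simple root $\alpha_{i_s}$.

Consider the stratum containing the generic point of a component of $Z$. The Casimir element at $y_k$ gives
$$(\eta_k-\kappa_k+\rho,\eta_k-\kappa_k+\rho)=(\eta_k+\rho,\eta_k+\rho).$$
Since $\eta_k$ is generic, $\kappa_k=0$. The stratum therefore lies in the image $Z_\nu^\circ$ of the variety of solutions of the Bethe equations
$$\Big\langle\mu+\sum_a\frac{\nu_a}{x_s-z_a}+\sum_k\frac{\eta_k}{x_s-y_k}-\sum_{s'\ne s}\frac{\alpha_{i_{s'}}}{x_s-x_{s'}},\ \alpha_{i_s}^\vee\Big\rangle=0.\tag{2}$$
These are independent affine-linear equations in $\eta$. They define a smooth irreducible scheme of dimension $\dim T$. Hence every component of $Z$ is the closure of some $Z_\nu^\circ$.

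**Step 2: $\nu=\lambda$.** Suppose $Z_\nu^\circ\subset Z$, and fix $a$. Take $\mu$ as in (R) for $\lambda_a$, and put $z_a=0$. Send the other marked points to infinity, with their mutual distances also tending to infinity.

Put $x_s=y_s+1$ and $\eta_s=c_s\alpha_{i_s}$ for $s\le r$, and put $\eta_k=0$ for $k>r$. Then (2) is a linear system for the $c_s$. Its matrix tends to twice the identity and its constant terms converge, so it has a convergent solution.

These points of $Z$ give joint eigenvectors in the fibers of $\mathcal V$. Trivialize $\mathcal V$ using PBW bases, normalize the eigenvectors, and pass to a convergent subsequence. For each $t\ne 0$, the operator $v_j(t)$ tends to the one-point operator on the factor $L(\lambda_a)$. Its eigenvalue tends to $m_j(\mu+\nu_a/t)$. By (F1) and (R), $\nu_a=\lambda_a$.

Thus $Z$ is irreducible, and $Q_i(z_a)$ is nonzero at its generic point.

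**Step 3: reducedness and rank.** Repeat the construction with Verma modules of variable highest weight at all $\ell+N$ points, obtaining $\widetilde Z$ and $\widetilde{\mathcal V}$. By Step 1, $\widetilde Z$ is irreducible. By (F3), the spectrum is simple on a dense set of fibers. So $\widetilde Z$ is reduced and $\widetilde{\mathcal V}$ has generic rank one.

Restrict to the open set where the roots of $\prod Q_i$ are simple and unmarked. There $\widetilde Z$ is the smooth scheme defined by the Bethe equations. By (AB), $\widetilde{\mathcal V}$ is a line bundle on it.

Now specialize the first $\ell$ weights to the $\lambda_a$. We obtain a line bundle on the scheme $Z_\lambda^\circ$, which is still smooth and irreducible. Over this open set, $\mathcal V$ is a quotient of that line bundle with full support, so it equals the line bundle. Hence $\mathcal V$ has generic rank one and $Z$ is generically reduced. Having no embedded components, $Z$ is reduced. ∎

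## 5. Smoothness of the spectrum

Fix a weight $\lambda$ and keep the notation of Section 3. Put
$$D_\chi=t\partial_t+p+\rho+t\chi,\qquad D^x=t\partial_t+\Lambda+\operatorname{Ad}(t^{-\Lambda})x.$$
Note that $D_\chi=t\cdot t^{-\rho}(\partial_t+p+\chi)t^\rho$.

Let $A$ be a local Artin $\mathbb C$-algebra with residue field $\mathbb C$. A bar denotes reduction modulo its maximal ideal. A *framing* of $\chi\in\mathfrak h^*\otimes A((t))$ consists of
$$(x,b)\in Y_\lambda(A),\qquad g\in\check G(A[[t]]),\qquad n\in\check N_-(A((t)))$$
such that
$$nD_\chi n^{-1}=gD^xg^{-1},\qquad nb_0=g\,t^{-\Lambda}b.\tag{3}$$

**Lemma 5.1.** *Let $\chi$ be framed over $A$.*

*(a) Each $m_j(\chi)$ has a pole of order at most $d_j+1$. There are unique monic $q_i\in A[t]$, reducing to powers of $t$, such that $\chi-\lambda/t+\sum\alpha_iq_i'/q_i$ is regular.*

*(b) Assume (S). Let $A'\to A$ be a surjection whose kernel $I$ is killed by the maximal ideal. Then $\chi$ and its framing lift to $A'$.*

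*(c) There is a $K$, depending only on $\lambda$ and $\bar n$, with the following property. If an ideal $I\subset A$ is killed by the maximal ideal and $\varepsilon\in I\otimes t^K\mathfrak h^*[[t]]$, then $\chi+\varepsilon$ has a framing congruent to the given one modulo $I$.*

*Proof.* (a) The operator in (3) lies in $t\partial_t+p+\check{\mathfrak b}_-\otimes A[[t]]$. So does its Drinfeld–Sokolov form
$$t\partial_t+p+\rho+\sum_jt^{d_j+1}m_j(\chi)p_j.\tag{4}$$
This gives the bound on the poles.

Let $w_i$ generate the $b$-stable line in $E_i\otimes A$, so that $xw_i=0$. The vector $s_i=t^{\Lambda^i-\Lambda}w_i$ is polynomial in $t$ and satisfies $D^xs_i=\Lambda^is_i$. By (3), $gs_i=F_i\,nu_i$ for a unit $F_i$ of $A((t))$. Taking the $u_i$-coordinate shows that $F_i\in A[[t]]$.

The equations $D_\chi(F_iu_i)=\Lambda^iF_iu_i$ now give
$$\chi=\lambda/t-\sum_i\alpha_iF_i'/F_i.\tag{5}$$
Weierstrass preparation gives the $q_i$. They are unique because $q_i'/q_i$ determines a monic $q_i$.

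(b) By smoothness, lift $(x,b)$ to $(x',b')$ and $g$ to $g'$. The operator $D'=g'D^{x'}g'^{-1}$ lies in $t\partial_t+p+\check{\mathfrak b}_-\otimes A'[[t]]$, up to an error with coefficients in $I$.

Replacing $g'$ by $\exp(y)g'$, with $y\in I\otimes\check{\mathfrak g}[[t]]$, changes $D'$ by $-[\bar D',y]$. The map $\operatorname{ad}p$ from principal degree $k-1$ to degree $k$ is onto for $k\ge1$. The other terms of $\bar D'$ do not raise the degree. So the error can be removed by descending induction on the degree.

The flag $g't^{-\Lambda}b'$ lies in the big cell over $A'((t))$, because it does so modulo $I$. Write it as $n'b_0$. Then $n'^{-1}D'n'$ lies in $t\partial_t+p+\check{\mathfrak b}_-\otimes A'((t))$ and preserves the line of each $u_i$. It therefore equals $D_{\chi'}$ for a lift $\chi'$ of $\chi$.

(c) Put $\varphi=\bar g^{-1}\bar n$ and
$$\mathcal L=\check{\mathfrak g}[[t]]\cap\operatorname{Ad}(\varphi)\,\check{\mathfrak b}((t)).$$
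This lattice is stable under $\operatorname{ad}D^{\bar x}$, and $\mathcal L/t\mathcal L$ embeds in $\check{\mathfrak g}$. The induced operator on $t^k\mathcal L/t^{k+1}\mathcal L$ is a restriction of $k+\operatorname{ad}(\Lambda+e)$. Hence $\operatorname{ad}D^{\bar x}$ is bijective on $t^{k_0}\mathcal L$, for some $k_0$ depending only on $\lambda$.

Take $K$ larger than $k_0$ plus the pole order of $\operatorname{Ad}\bar n$. Then $\operatorname{Ad}(\varphi)(t\varepsilon)=[D^{\bar x},y]$ for some $y\in I\otimes t^{k_0}\mathcal L$. Replace $g$ by $g\exp(-y)$. The first equation of (3) now holds for $\chi+\varepsilon$. The second still holds, because $\exp(-y)$ fixes $t^{-\Lambda}b$. ∎

**Lemma 5.2.** *Let $R$ be a reduced complete local Noetherian $\mathbb C$-algebra with residue field $\mathbb C$. Let $F_i\in R[[t]]$ have nonzero reductions, and suppose each $F_i(0)$ is a nonzerodivisor. Define $\chi$ by (5), and suppose that $t^{d_j+1}m_j(\chi)\in R[[t]]$ for all $j$.*

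*Then $\chi$ has a framing over every Artin quotient of $R$, in which $n$ is the Drinfeld–Sokolov gauge.*

*Proof.* Put $F=\prod F_i$ and $R'=R[1/F(0)]\supset R$. Then $R[[t]][1/F]\subset R'[[t]]$.

The Drinfeld–Sokolov gauge $n\in\check N_-(R[[t]][1/F])$ takes $D_\chi$ to the operator $D$ in (4), which has coefficients in $R[[t]]$. Over $R'[[t]]$ we have $t\chi=\lambda+O(t)$. So $n(0)\in\check N_-(\mathbb C)$, and the constant coefficient of $D$ is $\operatorname{Ad}(n(0))(p+\Lambda)$.

We bring $D$ to Levelt normal form. First conjugate its constant coefficient to $\Lambda+e$. The operator $k+\operatorname{ad}(\Lambda+e)$ is invertible on all eigenspaces of $\operatorname{ad}\Lambda$ other than $\mathfrak s_{-k}$. So successive gauge transformations $\exp(t^ky_k)$ move the coefficient of $t^k$ into $\mathfrak s_{-k}\otimes R$. We obtain
$$D=gD^xg^{-1},\qquad g\in\check G(R[[t]]),\quad g(0)\in n(0)\check N,\quad x\in e+\mathfrak s_{<0}\otimes R.$$

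Put $s_i=F_i\,g^{-1}nu_i\in E_i\otimes R'[[t]]$. It is killed by $D^x-\Lambda^i$. This operator is the sum of the diagonal operator $t\partial_t+\Lambda-\Lambda^i$ and a commuting nilpotent operator. Both summands therefore kill $s_i$. Hence $s_i$ is a polynomial of the form
$$s_i=t^{\Lambda^i-\Lambda}w_i,\qquad w_i\in E_i\otimes R',\quad xw_i=0.$$

By Weierstrass preparation, $qs_i$ has coefficients in $R$ for some monic $q\in R[t]$. Polynomial division by $q$ shows that $s_i$ has coefficients in $R$. Moreover $\bar w_i\neq0$, since the $u_i$-coordinate of $gs_i$ is $F_i$. The $w_i=s_i(1)$ satisfy the Plücker relations because the $s_i$ do. So they define an $R$-point $b$ of the flag variety, with $x\in[b,b]$.

At any point of $\operatorname{Spec}R'$ we have $s_i(0)=F_i(0)u_i\ne0$. The curve of flags defined by the $s_i(t)$ thus joins $b$ to $b_0$ inside the fixed locus of $\exp(2\pi i\Lambda)$. At such a point, $b$ lies in $\mathcal F$ and $(x,b)$ is attracted to $(e,b_0)$.

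Since $R$ is reduced and $\operatorname{Spec}R'$ is dense in $\operatorname{Spec}R$, we get $(x,b)\in Y_\lambda(R)$. Equations (3) hold in every Artin quotient by construction. ∎

### Proof of Theorem 3.1

Fix a character of $\mathcal A_V$, with kernel $\mathfrak m$ and associated polynomials $\bar Q_i$. Adding marked points with trivial modules changes neither $V$ nor $\mathcal A_V$. We may thus assume that every root of every $\bar Q_i$ is one of the $z_a$.

Choose $K$ as in Lemma 5.1(c), valid for the Drinfeld–Sokolov gauge of this character at every $z_a$. Take $N\ge\max(\ell K,2|\beta|^2)$ and any auxiliary points $y_k$. At $\eta=0$, the space $V$ is a quotient of the fiber of $\mathcal V$. The character therefore gives a point $\zeta\in Z$.

**Claim: $Z$ is smooth at $\zeta$.**

Call an $A$-point of $T\times\mathbb A$ lifting $\zeta$ *framed* if the expansion of $\chi$ at each $z_a$ is given a framing for $\lambda_a$, with $\bar n$ the Drinfeld–Sokolov gauge. By Lemma 5.1(a), framed points lie in $Z^+$. The required bound at $y_k$ is automatic, because $\chi$ has at most a simple pole there.

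Framed points lift along every surjection $A'\to A$ as in Lemma 5.1(b). Indeed, lift the local expansions and their framings, obtaining polynomials $q_{a,i}$ from Lemma 5.1(a). Lift the point of $T$ arbitrarily, and put
$$Q_i(t)=\prod_aq_{a,i}(t-z_a).$$
At each $z_a$, the resulting global $\chi$ differs from the local lift by an element of $I\otimes\mathfrak h^*[[t-z_a]]$. By interpolation, changing $\eta$ by a vector with entries in $I$ makes all these differences vanish to order $K$. Lemma 5.1(c) then supplies the framings.

By Proposition 4.2, the completed local ring $R$ of $Z$ at $\zeta$ is reduced, and the $Q_i(z_a)$ are nonzerodivisors in it. At $z_a$, the expansion of $\chi$ has the form (5), where $F_i$ is $Q_i(t+z_a)$ times a unit. By Lemma 5.2, the tautological point over $R/\mathfrak m_R^2$ can be framed.

Let $d=\dim T_\zeta Z$. Lift this point successively through the rings $\mathbb C[[X_1,\dots,X_d]]/(X)^k$. We obtain a homomorphism
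$$\widehat{\mathcal O}_{Z^+,\zeta}\longrightarrow\mathbb C[[X_1,\dots,X_d]].$$
It is surjective modulo $(X)^2$, hence surjective. So $d\le\dim Z^+\le\dim T=\dim Z$, which proves the claim.

By (AB) and Proposition 4.2, $\mathcal V_\zeta\cong\mathcal O_{Z,\zeta}$. Hence $\dim V/\mathfrak mV\le1$. This holds for every $\mathfrak m$, so $V$ is cyclic.

Finally, the kernel of $M(0)\to\mathbb C$ is the sum of the images of the $M(-\alpha_i)$. If $M(-\alpha_i)$ is placed at $y_k$, uniqueness in Lemma 2.1 shows that $Q_i(y_k)$ acts by zero. But $\bar Q_i(y_k)\ne0$. Thus $V$ and the fiber of $\mathcal V$ have the same localization at $\zeta$.

The corresponding local factor of $\mathcal A_V$ is therefore the quotient of the regular ring $\mathcal O_{Z,\zeta}$ by $\dim T$ local coordinates on $T$. It is a complete intersection. ∎

## 6. Unitarizable modules satisfy the criterion

Let $L(\lambda)$ be unitarizable.

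### 6.1 Condition (R)

Take $\mu$ real and strictly dominant. Let $v\in L(\lambda)$ be an eigenvector with the character of the highest vector of $M(\nu)$. By (F2), $v$ has weight $\nu$ and $C_\xi v=0$ for all $\xi$. Hence
$$\sum_{\alpha>0}\pm\frac{(\alpha,\xi)}{(\alpha,\mu)}\|e_\alpha v\|^2=0,$$
with sign $+$ for compact roots and $-$ for noncompact roots.

Choose $\xi$ orthogonal to the compact roots and positive on the positive noncompact roots. This shows that $e_\alpha v=0$ for noncompact $\alpha>0$. Then $\xi=\mu$ gives the same for compact $\alpha>0$. So $v$ is a highest vector and $\nu=\lambda$.

### 6.2 Reduction of (S) to a statement about roots

By Białynicki-Birula's theorem, the attracting set of a fixed point of a smooth $\mathbb C^*$-variety is an affine space. Its tangent space is the positive-weight part of the ambient tangent space. This gives the following principle.

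**(P)** If a closed smooth irreducible invariant subvariety through the fixed point has exactly that tangent space, then it is the closure of the attracting set.

Call a root of $H$ compact if the corresponding root of $\mathfrak g$ is compact. On positive compact roots, $\Lambda$ takes positive integer values. Let $P\subset H$ be the standard parabolic subgroup whose Levi algebra $\mathfrak k$ has the compact roots. Let $\mathfrak u$ be its nilradical and $\Phi$ the set of roots of $\mathfrak u$. Put $X=H/P$, with base point $o$, and
$$\Sigma=\{\gamma\in\Phi:\Lambda(\gamma)=0\}.$$

Let $Y\subset T^*X$ be the closure of the attracting set of $(e,o)$. Suppose $Y$ is smooth. Then $Y\times_X\mathcal F$ is a closed smooth irreducible subvariety of $T^*\mathcal F$. Its extra tangent weights at $(e,b_0)$ are the values of $\Lambda$ on the positive compact roots. By (P), it equals $Y_\lambda$. So it suffices to prove that $Y$ is smooth.

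If $X$ is a point there is nothing to prove. The remaining cases are:

1. $\mathfrak g$ is simply laced and $H=\check G$.
2. $\mathfrak g=\mathfrak{sp}_{2n}$, and the coordinates $\Lambda_1>\dots>\Lambda_n$ lie in $\frac12+\mathbb Z$ or in $\mathbb Z$. Then $H$ has type $D_n$ or $B_n$, respectively.
3. $\mathfrak g=\mathfrak{so}_{2n+1}$, and $H$ has type $C_n$ or $C_1\times C_{n-1}$. Then $X$ is $\mathbb P^{2n-1}$ or $\mathbb P^1$.

Since $\Lambda$ vanishes on no compact root, $\mathfrak s_0$ has type $A_1^{|\Sigma|}$ in each case. Thus $e=\sum_{\gamma\in\Sigma}e_\gamma$, with all terms nonzero.

The variety $Y$ depends only on $X$, the $\mathbb C^*$-action and the covector $e$. In type $B_n$, we may therefore view $X$ as the spinor variety of $D_{n+1}$, with $\Lambda_{n+1}=0$. In case 3, we may replace $H$ by $SL_{2n}$ or $SL_2$.

After these replacements, $H$ is simply laced, $\mathfrak u$ is abelian, and the roots in $\Sigma$ are pairwise orthogonal. Normalize the roots to have squared length $2$. Any two roots of $\Phi$ have nonnegative inner product. Put
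$$\Omega=\{\gamma\in\Phi:\ \gamma\perp\Sigma,\ \Lambda(\gamma)>0\}.$$

**Lemma 6.1.** *If $\Omega$ is the intersection of $\Phi$ with a linear subspace, then $Y$ is smooth.*

*Proof.* Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak s_0$, with $h=\sum_{\gamma\in\Sigma}\gamma^\vee$. Let $S\subset T^*X$ be the preimage of the Slodowy slice $e+\mathfrak s^f$. By transversality, $S$ is smooth of pure dimension $2\dim X-\dim[\mathfrak s,e]$.

Let $H'$ be generated by the root subgroups for the roots orthogonal to $\Sigma$. It centralizes the triple. Put $X'=H'o$ and $\Phi'=\Phi\cap\Sigma^\perp$. Then $(x',q)\mapsto(e+x',q)$ is a closed embedding $T^*X'\to S$.

We have $[\mathfrak s,e]=[\mathfrak u^-,e]\oplus[\mathfrak k,e]$. The two summands have equal dimension, by duality under the invariant form. The root vectors for $\Phi\setminus\Phi'$ have positive $h$-weight, while those for $\Phi'$ commute with the triple. By $\mathfrak{sl}_2$-theory, $[\mathfrak k,e]$ is spanned by the former. Hence $\dim S=2|\Phi'|$, and $T^*X'$ is a connected component of $S$.

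Choose a graded complement $\mathfrak c$ to $\mathfrak s^e_{<0}$ in $\mathfrak s_{<0}$. Consider the map
$$\mathfrak c\times(e+\mathfrak s^f_{<0})\to e+\mathfrak s_{<0},\qquad(y,x)\mapsto\exp(\operatorname{ad}y)x.$$
It is equivariant for contracting actions, and its differential at the fixed point is bijective. So it is an isomorphism. Pulling it back to $T^*X$ gives $Y\cong\mathfrak c\times Y'$, where $Y'$ is the closure of the attracting set of $(0,o)$ in $T^*X'$.

The roots in the span of $\Omega$ define a subgroup of $H'$. Its orbit through $o$ is a smooth projective variety $X''$. By hypothesis, the tangent roots of $X''$ at $o$ are exactly $-\Omega$. Since $\Lambda<0$ on $\Phi'\setminus\Omega$, principle (P) identifies $Y'$ with the conormal bundle of $X''$ in $X'$. This bundle is smooth. ∎

It remains to check the hypothesis of Lemma 6.1. In case 3 it is automatic, since $\Phi$ is linearly independent.

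### 6.3 The symplectic case

Let $q=\#\{i:\lambda_i=\lambda_1\}$, $r=\#\{i:\lambda_i\ge\lambda_1-1\}$ and $a=\Lambda_1=\lambda_1+n$. Unitarity implies
$$a\le(q+r)/2;$$
see [EHW] or [PPST, §3].

Put $c=a-q$, so that $a-r\le-c$. Every number in $[a-r,a]\cap(a+\mathbb Z)$ other than $c$ occurs among $\Lambda_1,\dots,\Lambda_n$. The number $c$ does not occur among them.

Here $\Phi=\{\epsilon_i+\epsilon_j:i\ne j\}$, including the index $n+1$ in the integral case. Call $i$ *single* if there is no $j\ne i$ with $\Lambda_j=-\Lambda_i$. A root of $\Phi$ is orthogonal to $\Sigma$ exactly when both its indices are single.

If $a\le0$, then $\Omega$ is empty. Otherwise let $J$ be the set of single indices with $|\Lambda_i|\le a$. Both indices of any root of $\Omega$ lie in $J$.

* If $c\le0$, all positive numbers in $a+\mathbb Z$ up to $a$ occur. So the coordinates indexed by $J$ are nonnegative, and at most one is zero.
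* If $c>0$, all numbers in $[-c,a]\cap(a+\mathbb Z)$ other than $c$ occur. So each coordinate indexed by $J$ equals $-c$ or exceeds $c$.

In both cases, any two of these coordinates have positive sum. Thus $\Omega=\Phi\cap\operatorname{span}\{\epsilon_i:i\in J\}$, as required.

### 6.4 The simply laced case

Identify roots with coroots, and let $\theta$ be the highest root. Put
$$\Phi_\lambda=\{\gamma\in\Phi:(\lambda,\gamma)=(\lambda,\theta)\}.$$
This is the intersection of $\Phi$ with a linear subspace, because every root of $\Phi$ contains the noncompact simple root exactly once.

The set $\Phi_\lambda$ consists of the positive noncompact roots of the irreducible Hermitian root system $Q(\lambda)$ of [EHW]. Let $\delta$ be its least element, and put $m=1-\Lambda(\delta)\in\mathbb Z$. Measuring heights in $Q(\lambda)$, we have
$$\Lambda(\gamma)=\operatorname{ht}\gamma-m\qquad(\gamma\in\Phi_\lambda).$$

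The classification [EHW, §2] says that $m$ lies in the Wallach set
$$\{0,c,\dots,(r-1)c\}\cup((r-1)c,\infty).$$
Here $r$ is the real rank of $Q(\lambda)$, and $c>0$ is a constant depending on its type. For type $\mathfrak{so}^*(2k)$ one has $c=2$ and $r=\lfloor k/2\rfloor$. We use only two consequences: $m\ge0$, and in type $\mathfrak{so}^*(2k)$ an odd $m$ is at least $k-2$.

**Claim 1: $\Omega\subset\Phi_\lambda$.**

Let $\gamma\in\Phi\setminus\Phi_\lambda$ with $\Lambda(\gamma)>0$. Let $\pi$ be the coordinatewise minimum of $\gamma$ and $\delta$ in the basis of simple roots. Write $\gamma=\pi+a$ and $\delta=\pi+b$. Then $a,b\ge0$ have disjoint supports, and $b\ne0$ because $\gamma\notin\Phi_\lambda$. Hence
$$|\pi|^2+|\pi+a+b|^2=4+2(a,b)\le4.$$
Both vectors on the left are nonzero elements of the root lattice. So both are roots in $\Phi$, and the supports of $a$ and $b$ are orthogonal.

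Since $\delta+a\le\theta$, the weight $\lambda$ is orthogonal to the support of $a$. Also $\Lambda(\pi)<\Lambda(\delta)\le1$. Descend from $\gamma$ to $\pi$ through roots, one simple root at a time. At each step $\Lambda$ drops by one. Thus $\gamma-a'\in\Sigma$ for some $0<a'\le a$.

The argument above, applied to $\gamma-a'$ and $\delta$, shows that $\gamma-a'+b\in\Phi$. Its inner product with $\gamma$ is nonnegative, so $|a'|^2+|b|^2\le4$. Hence $|a'|^2=2$ and $(\gamma,\gamma-a')=1$. Therefore $\gamma\notin\Omega$.

**Claim 2.** *Call a root of $\Phi_\lambda$ free if it is orthogonal to all roots of $\Phi_\lambda$ of height $m$. Then either all free roots have height greater than $m$, or none does.*

This is clear if no root has height $m$. Otherwise we check the possible types of $Q(\lambda)$.

* **Type $\mathfrak{su}(k,k')$, $k\le k'$.** The roots are the cells $(i,j)$ of a $k\times k'$ rectangle, with height $i+j-1$. Two are orthogonal when they share neither a row nor a column. If $m\le k$, free roots have $i>m$. If $m\ge k$, each root of height greater than $m$ shares its row with a root of height $m$.

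* **Type $\mathfrak{so}^*(2k)$.** The roots are the pairs $\{i,j\}\subset\{0,\dots,k-1\}$, with height $i+j$. Orthogonal means disjoint. Suppose $m\le k-2$ is even. A pair of height at most $m$ contains some $i\ne m/2$, so it meets $\{i,m-i\}$. In all other allowed cases, $m\ge k-1$, or $m=k-2$ is odd. Then a pair of height greater than $m$ contains some $i\le m$ with $i\ne m/2$, so it meets $\{i,m-i\}$.

* **Type $\mathfrak{so}(2,2k)$.** Each root is orthogonal to exactly one other. So there is at most one free root.

* **Types $E_6$ and $E_7$.** The numbers of roots of successive heights are, respectively,
$$1,1,1,2,2,2,2,2,1,1,1\quad\text{and}\quad 1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1.$$
The roots in the initial run of ones are pairwise nonorthogonal, as are those in the final run. This settles the claim for those heights. At any other height there are two orthogonal roots, and at most one root is orthogonal to both.

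By the two claims, $\Omega$ is empty or equals $\Phi_\lambda\cap\Sigma^\perp$. Lemma 6.1 applies, and (S) is proved.

### 6.5 Proof of Theorem A

Parts 1 and 2 now follow from Theorem 3.1.

For part 3, the anti-involution of a Hermitian real form differs from the compact one by conjugation by an element of the Cartan torus. The Bethe algebra commutes with this torus. So by (F4), for real parameters $\mathcal A_V$ is a commutative $*$-algebra of operators on the Hilbert space $V$, and is therefore diagonalizable. By part 1 its spectrum is simple.

Simple spectrum is a Zariski open condition, which gives the generic statement. ∎

## 7. Proofs of Propositions B and C

*Proof of Proposition B.* Let $\mathcal W$ be the Weyl algebra of $\mathbb C[x_1,x_2,y_1,y_2]$. Realize $\mathfrak g=\mathfrak{sp}_4$ as the span of
$$e_{ij}=-(x_j\partial_{x_i}+y_j\partial_{y_i}+\delta_{ij}),\qquad \partial_{x_i}\partial_{y_j}+\partial_{x_j}\partial_{y_i},\qquad x_iy_j+x_jy_i.$$
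The middle family gives the positive noncompact root vectors. All these operators commute with $E=\sum_i(x_i\partial_{x_i}-y_i\partial_{y_i})$. The eigenspace $E=1$ is the unitarizable module $L=L(-1,-2)$ [KV].

The weight space $V\subset L$ of weight $(-3,-2)$ has basis $x_1y_1x_2,\ x_1^2y_2$. Both vectors are killed by $\partial_{x_2}\partial_{y_2}$. So the Casimir element $C$ of the $\mathfrak{sl}_2$ for the root $2\epsilon_2$ is scalar on $V$.

Take $z_1=0$. Choose the generators $S_1,S_2$ of degrees $2,4$ so that $S_2$ has symbol $\det$. For $\mu\in\mathfrak g^*\cong\mathfrak g$, the coefficient of $t^{-k}$ in $\Psi(S_j)$ has PBW degree at most $k$. It depends on $\mu$ equivariantly and is homogeneous of degree $2j-k$ in $\mu$.

Our $\mu$ is proportional to $\operatorname{diag}(1,0,0,-1)$. The coefficients with $k\le1$ lie in $\mathbb C+\mathfrak h$, and those with $k=2j$ are central. Only two coefficients of $\Psi(S_2)$ remain.

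For $k=2$, the symbol is the coefficient of $s^2$ in $\det(X+s\mu)$. This is a multiple of the determinant of the middle $2\times2$ block of $X$. So the operator lies in $\mathbb CC+\mathfrak h+\mathbb C$ and is scalar on $V$.

For $k=3$, the operator is the value at $\mu$ of an equivariant linear map from $\mathfrak g$ to the centralizer of $E$ in $\mathcal W$. The associated graded of this centralizer is
$$\bigoplus_{r\ge0}S^r\mathbb C^4\otimes S^r\mathbb C^4.$$
The adjoint module occurs exactly once in each summand with $r\ge1$. The maps $X\mapsto E^{r-1}X$ account for all these copies. So on $L$ the operator is a multiple of $\mu\in\mathfrak h$, and it too is scalar on $V$. ∎

*Proof of Proposition C.* Let $L_a$ correspond to a generalized partition $\kappa_a$ of depth $d_a$, and let $w_a$ be its evaluation point. Let $\mathbf z$ be the twist. Put $d=\sum d_a$, and let $\widehat w\in\mathbb C^d$ repeat each $w_a$ exactly $d_a$ times. The centralizer of $\widehat w$ in $\mathfrak{gl}_d$ is $\mathfrak l=\bigoplus\mathfrak{gl}_{d_a}$.

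Consider the Fock space for $(\mathfrak{gl}_d,\mathfrak{gl}_{p+m|q+n})$, and apply Howe duality [CLZ] to each block. It identifies $\bigotimes L_a(w_a)$ with the space of $\mathfrak l$-singular vectors of weight $(\kappa_a)$.

Each $\mathfrak{gl}_{p+m|q+n}$-weight space of the Fock space is a tensor product $N$ of finite-dimensional irreducible $\mathfrak{gl}_d$-modules [CL, §4.4]. So each weight space of $\bigotimes L_a(w_a)$ is a weight summand of the space of $\mathfrak l$-singular vectors in such an $N$.

The duality theorem [CL, Theorem 1.4] holds without any distinctness assumption. It identifies the image of the super Bethe algebra on the Fock space with that of the $\mathfrak{gl}_d$ Bethe algebra with twist $\widehat w$ and points $\mathbf z$.

By [HKRW, Theorem 11.2], a Bethe algebra with semisimple twist acts cyclically on the singular vectors for the centralizer of the twist, in any tensor product of finite-dimensional irreducible modules. Cyclicity passes to each weight summand. For real parameters the action is diagonalizable by (F4), so its spectrum is simple. ∎
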